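\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest_intro}{Question}
\newtheorem{thm_intro}[quest_intro]{Theorem}
\newtheorem{cor_intro}[quest_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Cr}{Cr}

\begin{document}

\title{Central extensions and K\"ahler hyperbolic surfaces}
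\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that a degree-two cohomology class of a closed manifold is bounded whenever its lift to the universal covering has a bounded primitive. Ascari and Milizia disproved the conjecture, and asked whether it holds at least for the K\"ahler class of a K\"ahler hyperbolic manifold. We show that it does not. We construct a smooth projective surface whose canonical class is ample, has a bounded primitive on the universal covering, and is not bounded. In particular, there is a K\"ahler group with a quasi-isometrically trivial central extension whose Euler class is not bounded.
\end{abstract}

\maketitle

\section{Introduction}

Consider a central extension
$$
1\longrightarrow \Z\longrightarrow E\longrightarrow G\longrightarrow 1
$$
of a finitely generated group $G$, with Euler class $\alpha\in H^2(G,\Z)$. The class $\alpha$ is \emph{bounded} if it has a bounded representative, and \emph{weakly bounded} if it has a representative $\omega$ such that $\omega(G,g)$ is bounded for each $g\in G$. By work of Gersten~\cite{Ger} and of Neumann and Reeves~\cite{NR}, the second condition holds exactly when the extension is \emph{quasi-isometrically trivial}, that is, when $E$ is quasi-isometric to $\Z\times G$ compatibly with the projections to $G$. In the terminology of Frigerio and Sisto~\cite{FS}, the group $G$ has \emph{Property QITB} if all its weakly bounded classes of degree two are bounded. They constructed a finitely generated group without this property. Ascari and Milizia~\cite{AM} then found an example which is CAT(0) and of type F.

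The problem also has a differential-geometric form. A class in the real cohomology of a closed Riemannian manifold is \emph{$\wt d$-bounded} if the lift of a representing form to the universal covering has a bounded primitive. Gromov conjectured that $\wt d$-bounded classes of degree two are bounded~\cite{Gro93}, and the group of~\cite{AM} gives counterexamples, including aspherical ones. The notion comes from K\"ahler geometry, where a closed K\"ahler manifold is called \emph{K\"ahler hyperbolic} if its K\"ahler class is $\wt d$-bounded~\cite{Gro91}. Ascari and Milizia observed that their class cannot be used in this setting, and asked the following.

\begin{quest_intro}[{\cite[Introduction]{AM}}]\label{quest}
Is the K\"ahler class of a K\"ahler hyperbolic manifold always bounded?
\end{quest_intro}

We show that the answer is negative, even for the canonical class of a projective surface.

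\begin{thm_intro}\label{main}
There is a smooth complex projective surface $X$ with ample canonical bundle $K_X$ such that $c_1(K_X)$ is $\wt d$-bounded but not bounded.
\end{thm_intro}

A K\"ahler hyperbolic curve has genus at least two, so its K\"ahler class is bounded. The next statement therefore covers all the possible dimensions.

\begin{cor_intro}\label{KE}
For every $n\geq 2$ there is a closed K\"ahler--Einstein manifold of complex dimension $n$ whose K\"ahler class is $\wt d$-bounded but not bounded.
\end{cor_intro}

\begin{cor_intro}\label{group}
The K\"ahler group $\pi_1(X)$ does not have Property QITB. The fundamental group of the unit circle bundle of $K_X$ is a quasi-isometrically trivial central extension of $\pi_1(X)$ whose Euler class is not bounded.
\end{cor_intro}

\subsection*{Bounded primitives and flats}
Weak boundedness amounts to a linear isoperimetric inequality for loops; see Milizia~\cite{Mil}. We prove in Theorem~\ref{local} that in a proper cocompact CAT(0) space it is enough to check this inequality in an arbitrarily small neighbourhood of the union of the flats. We then construct a CAT(0) branched covering of a product of two curves, all of whose flats lie over a prescribed subset.

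Several ingredients come from earlier work. Our class is unbounded for the same kind of reason as in~\cite{AM}: conjugacy and commutation relations force quasimorphisms to vanish on the centre. Coverings of a product of curves branched along graphs of automorphisms go back to Atiyah and Kodaira, and they are nonpositively curved when the graphs are disjoint (see~\cite[Section 3]{LP}). Our graphs intersect, and at the intersections we use a criterion of the type proved by Charney and Davis~\cite{CD}, Panov~\cite{Pan}, and Panov and Petrunin~\cite{PP}. The idea of destroying flats by branching appears in Brady's work~\cite{Bra}. To choose the branch locus we rely on a theorem of Wilton and Zalesskii~\cite{WZ} about profinite completions.

Our surface also carries bounded K\"ahler classes, and we do not claim that it is aspherical. We leave the following open.

\begin{quest_intro}
Is there a K\"ahler hyperbolic manifold none of whose K\"ahler classes is bounded? Is there an aspherical counterexample to Question~\ref{quest}?
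\end{quest_intro}

\subsection*{Plan of the paper}
Section~\ref{prelim} contains criteria for weak boundedness, and Section~\ref{flats} reduces them to a neighbourhood of the flats. In Section~\ref{model} we study a class on a subset of the square of a surface. We choose the branch locus in Section~\ref{graphs}, and in Section~\ref{cat} we build the CAT(0) space and locate its flats. Section~\ref{surface} contains the proofs of Theorem~\ref{main} and its corollaries.

\section{Preliminaries}\label{prelim}

\subsection*{(Weakly) bounded classes}
Bounded classes and weakly bounded classes form subgroups of $H^2(G,\Z)$. Both are preserved by pull-backs, and both can be recognized with real coefficients~\cite[Section 2]{FS}. If $V$ is a closed manifold and $\alpha\in H^2(\pi_1(V),\Z)$, then the image of $\alpha$ in $H^2(V,\R)$ is $\wt d$-bounded (resp.\ bounded) if and only if $\alpha$ is weakly bounded (resp.\ bounded)~\cite[Section 3]{FS}.

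We denote by $z$ the generator of the kernel of $E\to G$. We also use two standard facts. A class is bounded if its restriction to a finite-index subgroup is bounded. If $\alpha$ is bounded, then $E$ has a homogeneous quasimorphism taking the value $1$ on $z$.

\begin{lemma}\label{undist}
For a finitely generated group $G$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is weakly bounded;
\item there is a Lipschitz function $f\colon E\to\R$ with $f(ze)=f(e)+1$ for all $e\in E$;
\item $\langle z\rangle$ is undistorted in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a section $s$ has a weakly bounded cocycle, then $f(z^ns(g))=n$ is as in (2). Conversely, given $f$ with Lipschitz constant $K$, let $s(g)$ be the lift of $g$ on which $f$ has value in $[0,1)$. The cocycle of $s$ satisfies $|\omega(g,h)|\leq K\|s(h)\|+1$. Clearly (2) implies (3). Finally, if $|n|\leq K\|z^n\|$ for all $n$, then $f(e)=\inf_n\,(n+Kd(z^n,e))$ is finite and satisfies (2).
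\end{proof}

\subsection*{Integrals along loops}
Let $M$ be a closed aspherical Riemannian manifold and let $\alpha\in H^2(M,\Z)$. Represent $\alpha$ by a $2$-form, and let $\lambda$ be a primitive of its lift to $\wt M$. Given a geodesic space $Y$ and a Lipschitz map $\pi\colon Y\to\wt M$, we set
$$
I(\gamma)=\int_{\pi\circ\gamma}\lambda
$$
for each rectifiable path $\gamma$ in $Y$. Then $I$ is bounded on loops of bounded length. We say that $I$ is \emph{linear} on a subset of $Y$ if there is $K$ such that $|I(\gamma)|\leq K(|\gamma|+1)$ for all loops $\gamma$ in that subset, where $|\gamma|$ is the length.

\begin{lemma}\label{loops}
Suppose that $G$ acts geometrically on $Y$, and that $\pi$ is equivariant with respect to a homomorphism $G\to\pi_1(M)$. The pull-back of $\alpha$ to $G$ is weakly bounded if and only if $I$ is linear on $Y$.
\end{lemma}
\begin{proof}
The form is the curvature of a circle bundle over $M$, whose universal covering is $\wt M\times\R$ with connection $dt-\lambda$. Pull this back to $Y\times\R$, and measure paths by adding their horizontal and vertical lengths. The extension $E$ acts geometrically on $Y\times\R$, with $z$ acting as the unit translation. The distance from $(y,0)$ to $(y,n)$ is the infimum of $|\gamma|+|n-I(\gamma)|$ over the loops $\gamma$ based at $y$. Hence $\langle z\rangle$ is undistorted if and only if $I$ is linear.
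\end{proof}

\subsection*{Branching along disjoint subspaces}
Consider a locally finite family of disjoint complete totally geodesic submanifolds of codimension two in a Hadamard manifold. For an open convex set $O$, let $\pi_1^{\rm orb}(O)$ be the fundamental group of the complement of the family in $O$, modulo the cubes of the meridians. We need the following standard fact.

\begin{lemma}\label{convex}
The group $\pi_1^{\rm orb}(O)$ is a free product of copies of $\Z/3$, generated by one meridian for each member of the family that meets $O$. If $O\subseteq O'$ are open and convex, then $\pi_1^{\rm orb}(O)\to\pi_1^{\rm orb}(O')$ is injective.
\end{lemma}
\begin{proof}
Enlarge $O$ inside $O'$ through its metric neighbourhoods. The distance from $O$ is convex on each member of the family. So the homotopy type of the complement changes only when a new member is met, and then a circle, its meridian, is added. For the first claim, start from a small ball.
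\end{proof}

\section{Linear inequalities and flats}\label{flats}

A \emph{flat} is an isometrically embedded Euclidean plane. We keep the notation of the previous section, and denote by $N_r\subseteq Y$ the set of points within distance $r$ of some flat.

\begin{thm}\label{local}
Let $Y$ be a proper CAT(0) space with cocompact isometry group. If $I$ is linear on $N_\rho$ for some $\rho>0$, then $I$ is linear on $Y$.
\end{thm}
\begin{proof}
Set $\eps=\rho/4$. A \emph{polygon} is a cyclic sequence of vertices in $Y$ with consecutive distances at most $\eps$, joined by geodesics. It suffices to bound $|I|$ on polygons by a multiple of the number of vertices.

\smallskip
\emph{Step 1: a correction near the flats.}
Consider the graph with vertex set $N_{3\eps}$ in which two points are adjacent if their distance is at most $\eps$. There is $K$ such that $|I|\leq Kn$ on closed paths with $n$ edges in this graph. Fix a base point in each component, and let $f(x)$ be the infimum of $I(\gamma)+Kn$ over all edge paths $\gamma$ from the base point to $x$, where $n$ is the number of edges. Then $f$ is finite, and $|I([x,y])-f(y)+f(x)|\leq K$ on each edge.

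Define $J(x,y)=f(y)-f(x)$ on the edges of the graph, and $J(x,y)=I([x,y])$ on all other pairs at distance at most $\eps$. Extend $J$ additively to polygons. It differs from $I$ by at most $K$ per edge, and it vanishes on polygons with vertices in $N_{3\eps}$. It is enough to bound $J$.

\smallskip
\emph{Step 2: taut polygons.}
By cocompactness there is an integer $m$ such that, in any flat half-plane of $Y$, the points at distance $m\eps$ from the boundary lie in $N_{\eps/2}$. Call a polygon \emph{$\ell$-taut} if it has length greater than $\ell$, and every subpath between vertices of length at most $\ell$ is within $1/\ell$ of being length-minimizing.

We claim that the following holds for $\ell$ large. Let $o\in Y$, let $r$ be the maximal distance from $o$ to a vertex of an $\ell$-taut polygon, and let $x$ be a vertex with $d(o,x)>r-\eps$. Then $d(o,x)>m\eps$, and the point of $[x,o]$ at distance $m\eps$ from $x$ lies in $N_\eps$.

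Otherwise, take counterexamples with $\ell\to\infty$, and translate $x$ into a compact set. Tautness forces $r\to\infty$. Along a subsequence, the polygons converge near $x$ to a complete geodesic, and the points $o$ converge to a point $\xi$ at infinity. The Busemann function of $\xi$ is convex and bounded above on the geodesic, so it is constant there. The rays from the geodesic to $\xi$ are therefore perpendicular to it, and they span a flat half-plane~\cite[II.9.3]{BH}. This contradicts the choice of $m$. We fix $\ell$ as in the claim.

\smallskip
\emph{Step 3: contracting a polygon.}
Fix $o$, and start with a polygon with $n$ vertices. As long as its length exceeds $\ell$, perform one of the following moves.
\begin{itemize}
\item[(a)] If it is not $\ell$-taut, replace an offending subpath by a geodesic, subdivided into at most $\ell/\eps+1$ edges.
\item[(b)] If it is $\ell$-taut, project its vertices to the ball of radius $r-\eps$ about $o$.
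\end{itemize}
Neither move increases the length or $r$. Move (a) decreases the length by at least $1/\ell$, and move (b) decreases $r$ by $\eps$. Thus the process stops, there are $O(n)$ moves of type (a), and $O(n)$ vertices and edges appear in total. A move of type (a) changes $J$ by at most a constant times the number of edges that it removes or adds. The value of $J$ on the last polygon is also $O(n)$.

A move of type (b) changes $J$ by the sum of its values on the quadrilaterals swept by the edges with a moving endpoint. These values are uniformly bounded. Once a vertex has moved, it stays at maximal distance from $o$ until it is deleted, and each later move of type (b) pushes it by exactly $\eps$ towards $o$. By Step 2, a vertex which has moved more than $m$ times lies in $N_\eps$. The quadrilaterals adjacent to it then have vertices in $N_{3\eps}$ and contribute zero. Each vertex thus accounts for at most $2(m+1)$ nonzero contributions, and the total is again $O(n)$.
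\end{proof}

\section{A class on the square of a surface}\label{model}

\begin{rem}
(The idea of the construction.) Let $C_0$ be a closed hyperbolic surface, and branch $C_0\times C_0$ along the diagonal. We find a subset $\calN$ on which a suitable algebraic class is weakly bounded but not bounded. There is no reason for the class to be weakly bounded on the whole space, which contains many other tori. We therefore take $C_0$ to be a finite covering of a triangle orbifold, on which any two geodesics cross. Every flat is then pierced by the graph of some element of the triangle group. We branch along almost all these graphs, sparing only enough of them to keep the class unbounded. The surviving flats lie over $\calN$, and Theorem~\ref{local} applies.
\end{rem}

\subsection{Description of the subset}\label{TT}
Take an annulus with core $b$. Attach two bands to it, each joining the two boundary components, and plumb the bands so that they cross twice. We do this so as to get an orientable surface $T\cup T'$. Here $T$ and $T'$ are the one-holed tori formed by the annulus and one band. We write $A=\pi_1(T)$ and $A'=\pi_1(T')$, with base point on $b$.

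Suppose that $T\cup T'$ is $\pi_1$-injectively embedded in a hyperbolic surface. The curves $\partial T$ and $\partial T'$ can be made transverse without bigons, so they are in the same position as their geodesic representatives. We may thus assume that $b$ is a geodesic, that $T$ and $T'$ are small closed neighbourhoods of the convex cores $T_0$ and $T_0'$ of $A$ and $A'$, and that
$$
T\cap T'=B\sqcup Q_1\sqcup Q_2,
$$
where $B$ is an annulus around $b$ and the $Q_i$ are squares. Two geodesic arcs disjoint from $T'$ cut $T$ into an annulus $B_2\supseteq B$ and a band $D\supseteq Q_1\cup Q_2$. In the same way we cut $T'$ into an annulus $B_1$ and a band $D'$. Set
$$
\calN=(B_1\times T)\cup(T'\times B_2),\qquad \calC=(b\times T_0)\cup(T_0'\times b).
$$
The compact set $\calC$ lies in the interior of $\calN$. Let $\calP$ be a finite complex which is a deformation retract of the complement of the diagonal in $\calN$. Finally, let $\beta\in H^1(T',\Z)$ satisfy $\beta(b)=\pm1$, and let $\eta\in H^1(T,\Z)$ be dual to a cross-cut of $D$.

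\subsection{Properties of the subset}
Assume now that the ambient surface $C_0$ is closed. Give $M_0=C_0\times C_0$ the orbifold structure with order $3$ along the diagonal. Let $G_0$ be its fundamental group and $Y_0$ its universal covering, which maps to $\HH^2\times\HH^2$.

\begin{prop}\label{pattern}
Let $\alpha\in H^2(M_0,\Z)$ restrict to $\beta\times\eta$ on $T'\times T$. Then:
\begin{enumerate}
\item the pull-back of $\alpha$ to $\pi_1(\calP)$ is not bounded;
\item $I$ is linear on the preimage of $\calN$ in $Y_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first compute the orbifold fundamental group $P$ of
$$
\calN=(B_1\times B_2)\cup(B_1\times D)\cup(D'\times B_2).
$$
The diagonal meets only the first piece. Contract both $B_i$ towards $b$ along normal geodesics. This shows that the first piece is equivalent to the product of a circle and an annulus with one cone point. Let $d$ be the loop along which both points go round $b$ together. Let $h_+$ (resp.\ $h_-$) be the loop along which the first point goes round $b$ while the second stays above (resp.\ below) it. The group of the first piece is
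$$
\langle d\rangle\times W,\qquad W=\langle h_+,h_-\mid (h_+h_-^{-1})^3\rangle\cong\Z*\Z/3 .
$$
The loops along which only the second point moves are $v_\pm=dh_\pm^{-1}$. The other two pieces are thickened cylinders, joining $h_+$ to $h_-$ and $v_+$ to $v_-$. So $P$ is a double HNN extension of $\langle d\rangle\times W$, with stable letters $t$ and $u$.

On $\calN$, the class $\alpha$ is supported in the cylinder $B_1\times D$, where it has degree $\pm1$. Up to inverting $z$, the corresponding central extension $E$ of $P$ is the HNN extension of $P_0=\langle z\rangle\times\langle d\rangle\times W$ in which $t$ and $u$ commute with $z$ and
\begin{equation}\label{rel}
th_+t^{-1}=h_-z,\qquad uv_+u^{-1}=v_- .
\end{equation}
For $\pi_1(\calP)$ we get the same presentation without the relation $(h_+h_-^{-1})^3$.

\smallskip
(1) A homogeneous quasimorphism $\varphi$ is invariant under conjugation and additive on commuting elements. The second relation in~\eqref{rel} gives $\varphi(h_+)=\varphi(h_-)$, and the first then gives $\varphi(z)=0$.

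\smallskip
(2) By Lemmas~\ref{undist} and~\ref{loops}, it suffices to show that $P$ injects into $G_0$, and to find a Lipschitz function $f\colon E\to\R$ with $f(ze)=f(e)+1$.

The orbifold $T'\times T$ is the union of $\calN$ and $D'\times D$ along a solid torus which misses the diagonal. Let $w$ be the core of this solid torus. It has infinite order in $P$, because it maps to a commutator of the generators of the free quotient $\langle t,u\rangle$. By Lemma~\ref{convex}, the group of $D'\times D$ is $\Z/3*\Z/3$. The loop $w$ links each of the two branch discs once, so it is not conjugate into a factor and has infinite order there too. Hence $P$ injects into the group of $T'\times T$. The latter injects into $G_0$, by Lemma~\ref{convex} applied to $\wt T'\times\wt T\subseteq\HH^2\times\HH^2$.

To construct $f$, call the cosets of $\langle h_+\rangle$ and $\langle h_-\rangle$ in $W$ \emph{lines}. We claim that, given a line $l$ and $s\in\R$, there is a function $\sigma\colon W\to\R$ which is affine on every line, has slope $s$ on $l$, and has slope between $0$ and $s/2$ on every other line.

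Indeed, the Cayley graph of $W$ is a tree-like union of hexagons, two at each vertex. The only condition on the slopes is that, in each hexagon, the three $h_+$-slopes and the three $h_-$-slopes have the same sum. Assume $s\geq0$. Start in a hexagon along $l$, giving slope $0$ to a line adjacent to $l$, and proceed outwards. In each hexagon two slopes $s_+,s_-\in[0,s]$ are already known, one of each type. Give slope $|s_+-s_-|/2$ to the two new lines of the type with the smaller known slope, and slope $0$ to the other two. This proves the claim.

On each coset $gP_0$ we use a function of the form
$$
f(gz^id^jk)=c+i+\mu j+\sigma(k),\qquad k\in W.
$$
It is affine on the cosets of $\langle h_\pm\rangle$ and $\langle v_\pm\rangle$. Define the \emph{weight} of a coset of $\langle h_\pm\rangle$ as its slope $\mp\frac12$, and the weight of a coset of $\langle v_\pm\rangle$ as its slope. By~\eqref{rel}, we can choose the constants $c$ so that $f(et)=f(eu)=f(e)$ for all $e$, provided that the weights agree across each edge of the Bass--Serre tree. We proceed outwards in this tree, keeping all weights in $[-2,2]$. In each new coset of $P_0$, one weight is prescribed.
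\begin{itemize}
\item Suppose that it is prescribed on a coset of $\langle h_\pm\rangle$ lying over the line $l$, so that the slope $s$ there satisfies $|s|\leq5/2$. Take $\sigma$ as in the claim and $\mu=s/2$. The cosets of $\langle h_\pm\rangle$ over $l$ have the prescribed weight. All other slopes have absolute value at most $|s|/2$, so their weights are at most $7/4$ in absolute value.
\item Suppose that it is prescribed on a coset of $\langle v_\pm\rangle$ lying over $l$, with slope $|s|\leq2$. Apply the claim with $-s/2$ in place of $s$, and take $\mu=s/2$. The $v$-slopes equal $s$ over $l$ and lie between $s/2$ and $3s/4$ elsewhere. The $h$-slopes have absolute value at most $1$.
\end{itemize}
The resulting function has bounded increments along all the generators, so it is Lipschitz.
\end{proof}

\section{Graphs of a triangle group}\label{graphs}

Set $p=50$, and let $\Delta<\mathrm{PSL}_2(\R)$ be the $(p,p,p)$ triangle group. The fixed points of its elliptic elements are the \emph{vertices} of a tiling of $\HH^2$ by equilateral triangles with angles $\pi/p$. They come in three types. The \emph{graph} of $g\in\Delta$ is the totally geodesic complex curve
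$$
Z_g=\{(o,go)\mid o\in\HH^2\}\subseteq\HH^2\times\HH^2 .
$$
Distinct graphs meet only at pairs of vertices of the same type, which we call \emph{crossing points}. Exactly $p$ graphs pass through each crossing point. Note that $(x,y)\in\Delta\times\Delta$ sends $Z_g$ to $Z_{ygx^{-1}}$.

\begin{lemma}\label{cross}
There are $\ell_0,\theta_0>0$ such that, for any two geodesic segments of length $\ell_0$ in $\HH^2$, some $\Delta$-translate of the first crosses the second at an angle in $[\theta_0,\pi-\theta_0]$.
\end{lemma}
\begin{proof}
By compactness, it suffices to find a transverse crossing for two complete geodesics. Half the length $r$ of an edge of the tiling satisfies $\cosh r=\cos(\pi/2p)/\sin(\pi/p)<1/\sin(\pi/p)$. Hence a geodesic that passes within distance $r$ of a vertex subtends an angle greater than $2\pi/p$ there. The edges joining vertices of two given types cut $\HH^2$ into bounded polygons. So every geodesic passes within distance $r$ of vertices of at least two types.

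After a translation, both geodesics therefore subtend arcs of length in $(2\pi/p,\pi]$ at the same vertex. Rotate the longer arc by a multiple of $2\pi/p$ so that it starts in the interior of the shorter one. Then their endpoints are linked.
\end{proof}

\subsection{A thin malnormal subgroup}
Let $\Delta'$ be the kernel of the abelianization $\Delta\to(\Z/p)^2$. It is torsion-free. The surface $\HH^2/\Delta'$ contains the standard Cayley graph $\calG$ of $(\Z/p)^2$, and each face of $\calG$ contains the image of one vertex of the tiling. The faces correspond to the cosets of the subgroups generated by $(1,0)$, $(0,1)$ and $(1,1)$. Let $\calG_0\subseteq\calG$ be the union of the boundaries of $[0,1]^2$ and $[1,3]\times[1,2]$, and let $F_0=\pi_1(\calG_0)$.

\begin{lemma}
The group $F_0$ injects into $\Delta'$, and it is malnormal in $\Delta$.
\end{lemma}
\begin{proof}
Each face of the third kind shares an edge with each face of the other two kinds. For $q\in(\Z/p)^2$ the graph $\calG_0\cup q\calG_0$ has at most $20<p$ edges, so its complement is connected. The complement also has negative Euler characteristic. Hence the components of the preimage of this graph in $\HH^2$ are trees, and no nontrivial element of $\Delta'$ preserves two of them.

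Suppose that $F_0\cap gF_0g^{-1}\neq1$, and let $q$ be the image of $g$. Then the lift $\wt\calG_0$ and $g\wt\calG_0$ lie in one such tree and share a line. So $\calG_0\cap q\calG_0$ contains a cycle. This forces $q=0$, and then $g\in F_0$.
\end{proof}

We write $\partial H$ for the limit set of a subgroup $H<\Delta$, and $\Hull(H)$ for its convex hull. For finitely generated free subgroups one has $\partial H\cap\partial H'=\partial(H\cap H')$~\cite{SS}. Fix $\eps>0$, very small in terms of $\ell_0$ and $\theta_0$.

\begin{lemma}\label{thin}
There is a subgroup $F<F_0$, malnormal in $\Delta$, such that $\HH^2/F$ is homeomorphic to the interior of $T\cup T'$ and the following holds. The convex core of $F$ is a disc with bands, and the $i$-th band contains a point with a lift $m_i$ such that the part of $\Hull(F)$ within distance $2\ell_0+2$ of $m_i$ is $\eps$-close to a geodesic.
\end{lemma}
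\begin{proof}
Write $T\cup T'$ as a disc with $k$ bands, and choose $2k$ distinct points of $\partial F_0$ in the cyclic order of the attaching arcs. Fix a basis of $F_0$, and let $p_i,q_i$ be long prefixes, all of the same length, of the corresponding infinite words. Let $F$ be generated by reduced words $p_iw_iq_i^{-1}$, where the $w_i$ have length $n$ and no word of length at least $n/10$ occurs twice in the $w_i^{\pm1}$.

For large $n$ this is a Schottky group of the required topological type. Its Stallings graph is a fixed tree with $k$ arcs attached, labelled by the $w_i$. Every immersed loop traverses one of these arcs, and each $w_i$ can be read in only one place. So $F$ is malnormal in $F_0$, hence in $\Delta$. Since $F_0$ is convex cocompact, $\Hull(F)$ is within a distance independent of $n$ of the image of the universal covering of the Stallings graph. The last assertion follows for large $n$, with $m_i$ near the midpoint of the $i$-th arc.
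\end{proof}

We call the $F$-translates of these thin parts \emph{necks}. Every ray in $\Hull(F)$ runs through necks at arbitrarily large times. We realize $T,T'\subseteq\HH^2/F$ as in Subsection~\ref{TT}, so that $A,A'<F$.

\subsection{The graphs that we spare, and the class}
There is an isotopy of $\HH^2/F$ moving $T\cup T'$ into the part which lies over a small neighbourhood of $\calG_0$. Apply it to both coordinates, and replace $\calP$ by its image. This set still misses the diagonal. Let $\wt\calP\subseteq\HH^2\times\HH^2$ be its lift with $\wt\calP/(A'\times A)=\calP$, and set
$$
R_0=\{g\in\Delta\mid Z_g\cap\wt\calP\neq\emptyset\}.
$$
By construction:
\begin{itemize}
\item[(R1)] $R_0$ is a finite union of double cosets $AgA'$ with $g\notin F$;
\item[(R2)] the image of $R_0$ in $(\Z/p)^2$ lies in $[-3,3]\times[-2,2]$;
\item[(R3)] neither coordinate of a point of $\wt\calP$ is a vertex.
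\end{itemize}

Recall that finitely generated subgroups of $\Delta'$, and products of two of them, are closed in the profinite topology~\cite{Sco,Nib}.

\begin{lemma}\label{class}
There is a finite-index subgroup $\Gamma_0<\Delta'$ containing $F$ and disjoint from $R_0$, such that $T\cup T'$ embeds in $C_0=\HH^2/\Gamma_0$, and the class $\alpha$ of some divisor on $M_0=C_0\times C_0$ restricts to $\beta\times\eta$ on $T'\times T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{cross}, for all $i,j$ there is $r_{ij}\in\Delta$ which makes the neck at $m_i$ cross the neck at $m_j$ at an angle in $[\theta_0,\pi-\theta_0]$. By convexity, $r_{ij}\Hull(F)\cap\Hull(F)$ is just the small quadrilateral where the two necks cross. Let $\tau_i\in H^1(F,\Z)$ be dual to the cross-cut of the $i$-th band. The image of $Z_{r_{ij}}$ in $(\HH^2/F)^2$ meets a product $c'\times c$ of closed geodesics with intersection number $\pm\tau_i(c')\tau_j(c)$. So it is dual to $\pm\tau_i\times\tau_j$.

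Only finitely many double cosets $FgF$ have graphs meeting $\Hull(F)^2$. By separability, we can choose $\Gamma_0\supseteq F$ so that $\Gamma_0r_{ij}\Gamma_0$ contains none of them except $Fr_{ij}F$. We can also arrange that $\Gamma_0$ misses $R_0$ and that $T\cup T'$ embeds in $C_0$. The image of $Z_{r_{ij}}$ in $M_0$ is then an algebraic curve whose class pulls back to $\pm\tau_i\times\tau_j$.

The $\tau_i$ form a basis of $H^1(F,\Z)$. Take for $\beta$ the intersection number with a curve in $T$ which crosses $b$ once, and for $\eta$ the intersection number with $b$. Both are defined on $\HH^2/F$, so an integral combination of our curves is as required.
\end{proof}

\subsection{Two profinite lemmas}
Bars denote closures in the profinite completion $\widehat\Delta$. If $H<\Delta'$ is finitely generated, then $\ol H\cap\Delta=H$, and $\ol H$ is the profinite completion of $H$.

\begin{lemma}\label{rational}
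Let $H<\Delta'$ be finitely generated, $1\neq g\in\Delta$ and $x\in\widehat\Delta$. If $xgx^{-1}\in\ol H$, then $x\in\ol H\Delta$.
\end{lemma}
\begin{proof}
By separability and finite width, $H$ is malnormal in a finite-index subgroup $\Gamma_H<\Delta'$~\cite[Section 1]{WZ}. After multiplying $x$ on the right by an element of $\Delta$ and conjugating $g$ accordingly, we have $x\in\ol\Gamma_H$ and $g\in\Gamma_H$. By~\cite[Theorem 3.3 and Corollary 3.4]{WZ}, in a virtually special hyperbolic group, such as $\Gamma_H$, the closures of a malnormal family of quasiconvex subgroups form a malnormal family.

If $g$ were not conjugate into $H$ in $\Gamma_H$, then $H$ and the maximal cyclic subgroup containing $g$ would form a malnormal family, against the hypothesis. So $g=e^{-1}he$ with $h\in H$ and $e\in\Gamma_H$. Then $xe^{-1}$ conjugates $h$ into $\ol H$, so it lies in $\ol H$.
\end{proof}

For $x,y\in\widehat\Delta$ set $A_y=\Delta\cap y^{-1}\ol Ay$ and $A'_x=\Delta\cap x^{-1}\ol{A'}x$. By Lemma~\ref{rational}, either $A_y$ is trivial, or $y\in\ol A\Delta$ and $A_y$ is a conjugate of $A$ in $\Delta$. The same holds for $A'_x$.

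\begin{lemma}\label{cosets}
For all $x,y\in\widehat\Delta$, the set $\{g\in\Delta\mid ygx^{-1}\in\ol R_0\}$ is contained in finitely many double cosets $A_y\,g\,A'_x$.
\end{lemma}
\begin{proof}
By (R1) we may replace $\ol R_0$ with a single set $\ol Ag_0\ol{A'}$, where $g_0\notin F$. Replacing $A'$ by $g_0A'g_0^{-1}$ and $x$ by $g_0x$, we may assume that this set is $\ol A\,\ol{A'}$. Now $\partial A\cap\partial A'=\emptyset$, because $F$ is malnormal. By ping-pong, suitable finite-index subgroups of $A$ and $A'$ generate their free product. The set $\ol A\,\ol{A'}$ is a finite union of two-sided translates of the analogous set for these subgroups. So we may assume that $H=\langle A,A'\rangle=A*A'$.

Suppose that our set contains an element $g_1$. Multiplying $y$ and $x$ on the left by elements of $\ol A$ and $\ol{A'}$, we get $x=yg_1$. After translating by $g_1^{-1}$, we are left with the set
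$$
\Xi=\{g\in\Delta\mid ygy^{-1}\in\ol A\,\ol{A'}\}
$$
and the subgroups $A_y$ and $A'_y$. If $\Xi\neq\{1\}$, Lemma~\ref{rational} allows us to assume that $y\in\ol H$, and then $\Xi\subseteq H$. The retractions of $\ol H$ onto $\ol A$ and $\ol{A'}$ show that $\ol A\,\ol{A'}\cap H=AA'$. So if $y\in H$, then $\Xi=A_yA'_y$. We show that if $y\notin H$, then at most one element of $\Xi$ lies outside $A_y\cup A'_y$.

Let $g$ be such an element, so that $ygy^{-1}=aa'$ with $1\neq a\in\ol A$ and $1\neq a'\in\ol{A'}$. Consider finite quotients of $A$ and $A'$ in which $a$, $a'$ and the letters of a cyclically reduced conjugate of $g$ survive. The free product of these quotients is conjugacy separable~\cite{Dye}, so the images of $g$ and $aa'$ are conjugate in it. Therefore the cyclically reduced form of $g$ has two letters, and they have the same images as $a$ and $a'$. This holds for arbitrarily fine quotients, whence $a\in A$ and $a'\in A'$.

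Suppose that there are two such elements, and let $k_1\neq k_2$ be their conjugates by $y$. These are cyclically reduced words of length two in $AA'$. They do not commute, so they freely generate a subgroup $K$ of the free group $H$. Apply Lemma~\ref{rational} to $\langle k_1\rangle$ and $\langle k_2\rangle$. We get $y\in k_1^{\lambda_1}\Delta$ and $y\in k_2^{\lambda_2}\Delta$ for some $\lambda_i\in\widehat\Z$. Then $k_2^{-\lambda_2}k_1^{\lambda_1}\in\ol K\cap\Delta=K$. Abelianizing $\ol K$ gives $\lambda_1\in\Z$. Thus $y\in\Delta\cap\ol H=H$, a contradiction.
\end{proof}

\subsection{Flat regions}

\begin{defn}
A \emph{region} is a set
$$
\Omega=\{(\gamma_1(s),\gamma_2(t))\mid t-s\in J\}\subseteq\HH^2\times\HH^2,
$$
where $\gamma_1,\gamma_2$ are complete unit-speed geodesics and $J$ is a closed interval with nonempty interior. We require that each boundary line of $\Omega$ lie in a graph, and that $\Omega$ contain no crossing point if $J$ is bounded. We denote by $\Cr(\Omega)$ the set of $g\in\Delta$ such that $Z_g$ meets the interior of $\Omega$ transversely.
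\end{defn}

Every region has the following property, and also the one obtained by exchanging $s$ and $t$.
\begin{itemize}
\item[$(*)$] For every $s_0$ there is $g\in\Cr(\Omega)$ such that $g\gamma_1$ crosses $\gamma_2$ at $g\gamma_1(s)=\gamma_2(t)$, with angle in $[\theta_0,\pi-\theta_0]$, with $s\in[s_0,s_0+\ell_0]$, and with $|t-s|$ bounded independently of $s_0$.
\end{itemize}
If $J$ is unbounded, this follows at once from Lemma~\ref{cross}. If $J$ has finite length $w$, the two boundary graphs give an element of $\Delta$ which translates $\gamma_2$ by $w$. We use it to shift any crossing until $t-s\in J$. The crossing is then in the interior of $\Omega$, because $\Omega$ contains no crossing point.

\begin{lemma}\label{hulls}
Let $\Omega$ be a region and let $x,y\in\widehat\Delta$. If $y\Cr(\Omega)x^{-1}\subseteq\ol R_0$, then $A'_x$ and $A_y$ are nontrivial, $\gamma_1\subseteq\Hull(A'_x)$ and $\gamma_2\subseteq\Hull(A_y)$.
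\end{lemma}
\begin{proof}
Let $H_1=\Hull(A'_x)$ and $H_2=\Hull(A_y)$, where we take a point as the hull of the trivial group. By Lemma~\ref{cosets} there is $c$ such that $d(gH_1,H_2)\leq c$ for all $g\in\Cr(\Omega)$. By symmetry it is enough to show that $\gamma_2(+\infty)\in\partial A_y$. Suppose not.

Use $(*)$ to choose $g_n\in\Cr(\Omega)$ with parameters $s_n,t_n\to+\infty$, and choose $o_n\in g_nH_1$ within distance $c$ of $H_2$. Let $\sigma_n$ be the segment from $\gamma_2(t_n)$ to $o_n$. Its length tends to infinity, and its initial angle with the line $\gamma_2$ tends to $0$. The segment $g_n^{-1}\sigma_n$ joins $\gamma_1(s_n)$ to a point of $H_1$. To get a contradiction, we show that its initial angle with the line $\gamma_1$ can be made smaller than $\theta_0/2$.

If $\gamma_1(+\infty)\notin\partial A'_x$, this angle tends to $0$. Otherwise $\gamma_1$ is asymptotic to a ray in $H_1$, which lies in a translate of $\Hull(F)$. In this case we apply $(*)$ at times $s_0$ when $\gamma_1$ passes the middle of a neck. Both $\gamma_1$ and the initial unit segment of $g_n^{-1}\sigma_n$ then run along that neck, and the angle is small by the choice of $\eps$.
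\end{proof}

\begin{prop}\label{design}
Let $\calO$ be an open neighbourhood of $\calC$ in $M_0$. There is a finite-index normal subgroup $\Gamma$ of $\Delta$, contained in $\Gamma_0$, such that every region with $\Cr(\Omega)\subseteq R_0\Gamma$ projects into $\calO$.
\end{prop}
\begin{proof}
Suppose not, and take a nested cofinal sequence of such subgroups $\Gamma_n$. We get regions $(x_n,y_n)\Omega_n$, with $x_n,y_n\in\Delta$ and $y_n\Cr(\Omega_n)x_n^{-1}\subseteq R_0\Gamma_n$, and points $o_n\in\Omega_n$ in a fixed compact set, such that $(x_n,y_n)o_n$ does not project into $\calO$.

Pass to a subsequence so that $x_n\to x$ and $y_n\to y$ in $\widehat\Delta$, $o_n\to o$, and $\Omega_n\to\Omega$. Only finitely many graphs meet a compact set, so $\Omega$ is a region. In particular, if the $\Omega_n$ are strips of bounded width, then their boundary graphs, and hence the strips themselves, are eventually constant. Transverse intersections are stable, so $y\Cr(\Omega)x^{-1}\subseteq\ol R_0$.

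By Lemma~\ref{hulls}, we have $x\in\ol{A'}\Delta$ and $y\in\ol A\Delta$. After translating all the $\Omega_n$ by a fixed element of $\Delta\times\Delta$, we may assume that
$$
x\in\ol{A'},\qquad y\in\ol A,\qquad \gamma_1\subseteq\Hull(A'),\qquad\gamma_2\subseteq\Hull(A).
$$
Then $\Cr(\Omega)\subseteq\ol R_0$, so $\Cr(\Omega)$ is disjoint from $\Gamma_0$.

We claim that $\gamma_1$ or $\gamma_2$ is a lift of $b$. If $\Omega$ has a boundary line, then $\gamma_2=g\gamma_1$ for some $g\in\Delta$, and $g\in F$ by malnormality. The common projection of the two geodesics to $\HH^2/F$ lies in $T\cap T'$, so it is $b$. If $\Omega$ is a plane and neither geodesic is a lift of $b$, then their projections traverse the bands $D'$ and $D$. They therefore cross in $Q_1$, which gives an element of $F$ in $\Cr(\Omega)$. This is impossible, and the claim follows.

Thus $o$ projects into $\calC$. For large $n$ we have $x_n,y_n\in\Gamma_0$, so $(x_n,y_n)o_n$ and $o_n$ have the same projection to $M_0$. This projection lies in $\calO$, a contradiction.
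\end{proof}

\section{A CAT(0) branched covering}\label{cat}

Choose $\calO$ and $\rho>0$ so that the $\rho$-neighbourhood of $\calO$ lies in $\calN$, and let $\Gamma$ be given by Proposition~\ref{design}. Set
$$
C=\HH^2/\Gamma,\qquad M=C\times C,\qquad S=\Delta\setminus R_0\Gamma .
$$
The set $S$ is invariant under left and right multiplication by $\Gamma$, and it contains $\Gamma_0$. The graphs $Z_g$ with $g\in S$ project to a finite union $\calD\subseteq M$ of smooth curves, which misses the image of $\wt\calP$. We are going to branch $M$ along $\calD$.

\subsection{The link of a crossing point}
The base $S^2$ of the Hopf fibration of the unit sphere $S^3$ has curvature $4$, and its great circles have length $\pi$. At a crossing point, the tangent lines of the $p$ graphs give equally spaced points on the equator of $S^2$, and the two factors give the poles. The corresponding elements of $\Delta$ map bijectively to a coset of the subgroup generated by $(1,0)$, $(0,1)$ or $(1,1)$ in $(\Z/p)^2$. By (R2), at most seven of them lie outside $S$. So each open half of the equator contains at least two points coming from $S$.

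Let $\Sigma$ be the universal covering of the orbifold $S^2$ with order $3$ at the points coming from $S$. Let $L$ be the universal covering of the orbifold $S^3$ with order $3$ along the fibres over them. Then $\Sigma$ is a plane and $L$ is an $\R$-bundle over $\Sigma$. We give both the lifted length metrics. Results close to part (2) below are proved in~\cite{CD,Pan,PP}; we include a proof of the version that we need.

\begin{lemma}\label{link}
\begin{enumerate}
\item No closed local geodesic of $\Sigma$ projects into an arc of the equator of length less than $\pi/2$, or into a great circle through the poles.
\item $\Sigma$ is CAT(4) and $L$ is CAT(1).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each complementary disc of such an arc or circle contains at least two cone points. Hence a regular neighbourhood of it is a $\pi_1$-injective suborbifold, and its preimage in $\Sigma$ is a forest. A local geodesic does not backtrack, so it cannot close up there.

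(2) The two spaces are cocompact and satisfy the curvature bounds locally. By~\cite[II.4.16]{BH}, we must exclude closed geodesics of length less than $\pi$ in $\Sigma$, and less than $2\pi$ in $L$.

The surface $\Sigma$ is tiled by hemispheres. A closed geodesic which enters the interior of a hemisphere crosses it along an arc of length $\pi/2$ joining antipodal points, and needs at least the same length to return. A closed geodesic of length less than $\pi$ would thus project into an arc of the equator of length less than $\pi/2$. This contradicts (1), so $\Sigma$ is CAT(4).

Let $c$ be a closed geodesic in $L$ with $|c|<2\pi$. It is not a fibre, since the fibres are lines. It makes a constant angle $\psi\in[0,\pi/2)$ with the horizontal distribution, also when it crosses singular fibres. Its projection $\bar c$ to $\Sigma$ has speed $\cos\psi$. Away from the cone points $\bar c$ has geodesic curvature $2\tan\psi$, say to the left, and at the cone points it makes angles at least $\pi$ on both sides. The model curve in $S^2$ is a round circle, which first closes up after time $\pi$.

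The curve $\bar c$ cannot return to a point in time less than $\pi$. For $\psi=0$ this follows from the uniqueness of geodesics in $\Sigma$. For $\psi>0$, inscribe a fine polygonal path in the arc in question, with the cone points among its vertices. It has the same side lengths as a convex path inscribed in a proper arc of the model circle, and its angles are at least as large. By the arm lemma for CAT$(\kappa)$ spaces~\cite[Chapter 9]{AKP}, its endpoints are at least as far apart as those of the model path, so they are distinct.

Since $|c|<2\pi$, it follows that $\bar c$ is a simple closed curve. Let $\mathfrak a$ be the area of the disc it bounds, counted positively if the disc is on the left. The curvature of the Hopf connection is twice the area form, and the endpoints of $c$ differ by a translation of $|c|\sin\psi+2\mathfrak a$ along the fibre. This must vanish. So the disc is on the right, and $4|\mathfrak a|=2|c|\sin\psi$. In the Gauss--Bonnet formula for the disc, all cone points contribute nonpositively. Hence $2\pi\leq4|\mathfrak a|-2|c|\sin\psi=0$, a contradiction.
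\end{proof}

\subsection{Description of the space}
The deck group of $L$ is a central extension of a cocompact Fuchsian group by $\Z$. It is virtually the fundamental group of a circle bundle over a closed surface, so it is residually finite. We choose a finite-index normal subgroup $\Lambda$ whose nontrivial elements move every point by more than $2\pi$. We also require that $\Lambda$ lie in the kernel of the abelianization modulo $3$. Then $L/\Lambda$ is CAT(1), and its closed geodesics of length $2\pi$ lift to closed geodesics of $L$.

We make such a choice for each of the finitely many images of crossing points in $M$. We give $M$ the structure of an orbispace whose chart is the cone over $L/\Lambda$ at these points, and the triple cyclic branched covering at the other points of $\calD$. Its fundamental group $G$ is the quotient of $\pi_1(M\setminus\calD)$ by the cubes of the meridians and by the subgroups $\Lambda$.

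\begin{prop}
The universal covering $Y$ of this orbispace, with the length metric lifted from $\HH^2\times\HH^2$, is CAT(0). The group $G$ acts geometrically on it.
\end{prop}
\begin{proof}
Modify the metric of $\HH^2$ in small discs about the vertices so that it remains $\Delta$-invariant, rotationally symmetric in these discs and nonpositively curved, and becomes flat near the vertices. The graphs remain totally geodesic. The chart at a crossing point is now a Euclidean cone over a CAT(1) space. The other charts are locally CAT(0), because a covering of a nonpositively curved manifold branched along a totally geodesic submanifold of codimension two is locally CAT(0)~\cite[4.4]{Gro87},~\cite{CD}.

By the Cartan--Hadamard theorem for orbispaces~\cite[III.$\mathcal G$.2.15]{BH}, the orbispace is developable and $Y$ is CAT(0). The modified metric can be taken $(1+\delta)$-bi-Lipschitz to the hyperbolic one for any $\delta>0$, and the CAT(0) condition passes to the limit.
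\end{proof}

\subsection{Properties of the space}

\begin{prop}\label{flatsY}
Every flat $\Pi\subseteq Y$ projects into $\calO$.
\end{prop}
\begin{proof}
The only planes of curvature zero in $\HH^2\times\HH^2$ are the \emph{product planes}, tangent to products of two geodesics. Away from the branch locus, $\Pi$ maps locally isometrically to such a product. Graphs are negatively curved, so $\Pi$ has no open subset in the branch locus. A nonzero vector tangent to a graph lies in exactly one product plane. At each point of $\Pi$, the directions of $\Pi$ form a closed geodesic $c$ of length $2\pi$ in the space of directions of $Y$.

Suppose that $\Pi$ contains a point over a crossing point. Then $c$ lifts to a closed geodesic of $L$. The arcs of $c$ between singular fibres project into product planes, and consecutive arcs share a direction tangent to a graph. So all of $c$ projects into a single product plane. The unit circle of this plane is horizontal and lies over a great circle through the poles. This contradicts Lemma~\ref{link}(1).

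At any other point of the branch locus, the space of directions is the join of the singular circle with a circle of length $6\pi$. A closed geodesic avoiding the singular circle has length at least $6\pi$. So $c$ meets the singular circle, in exactly two antipodal points. It follows that $\Pi$ meets the branch locus in a discrete family of parallel lines, possibly empty.

Each closed piece into which these lines cut $\Pi$ maps isometrically onto a region $\Omega$ whose interior meets no graph $Z_g$ with $g\in S$. Thus $\Cr(\Omega)\subseteq R_0\Gamma$, and Proposition~\ref{design} applies.
\end{proof}

\begin{thm}\label{wb}
The pull-back to $G$ of the class $\alpha$ of Lemma~\ref{class} is weakly bounded.
\end{thm}
\begin{proof}
Since $\Gamma_0\subseteq S$, we have a homomorphism $\pi_1(M\setminus\calD)\to G_0$. The local groups of $Y_0$ are trivial or $\Z/3$, so this homomorphism kills the cubes of the meridians and the subgroups $\Lambda$. We thus get a length-preserving map $Y\to Y_0$ over $\HH^2\times\HH^2$. By Proposition~\ref{flatsY}, it sends the $\rho$-neighbourhood of every flat into the preimage of $\calN$. By Proposition~\ref{pattern}(2), $I$ is linear on $N_\rho$. We conclude by Theorem~\ref{local} and Lemma~\ref{loops}.
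\end{proof}

\section{A K\"ahler group without Property QITB}\label{surface}

It remains to replace the orbispace by a smooth surface while keeping a finite covering of $\calP$. The first half of the next proof is Kawamata's covering trick~\cite{Kaw}, with some control on the auxiliary divisors. Let $C_1$ be a curve of genus two.

\begin{lemma}\label{cover}
Let $V$ be a smooth projective surface, $\sum D_i$ a simple normal crossing divisor on $V$, and $m\geq1$. Let $\mathcal K\subseteq V$ be a compact set disjoint from $\sum D_i$ and from some effective ample divisor $H$. Then there are $n$, a smooth connected surface $X_2\subseteq C_1^n$ and a finite surjective map $X_2\to V$ which is unramified over $\mathcal K$, and under which the pull-back of each $D_i$ is divisible by $m$.
\end{lemma}
\begin{proof}
Let $k$ be a large multiple of $m$. The divisor $kH+D_i$ is very ample and misses $\mathcal K$, and so do all nearby members of its linear system. Choose general such members $H_{i1}$ and $H_{i2}$, so that $\sum_i(D_i+H_{i1}+H_{i2})$ has simple normal crossings. Let $f_{ij}$ be a rational function with divisor $H_{ij}-D_i-kH$, and let $X_1$ be the normalization of $V$ in the field generated by the $m$-th roots of the $f_{ij}$.

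This is an abelian covering whose group is a free $\Z/m$-module with basis $e_{ij}$. It is branched only along the $H_{ij}$ and the $D_i$, with local monodromies $e_{ij}$ and $-e_{i1}-e_{i2}$. Any two of these generate a copy of $(\Z/m)^2$. So $X_1$ is smooth, with ramification index $m$ along each $D_i$.

The pull-back of $H$ is ample. We can therefore embed $X_1$ in some $\mathbb P^n$ so that the preimage $\mathcal K_1$ of $\mathcal K$ lies in an affine chart. Let $\nu\colon C_1^n\to(\mathbb P^1)^n\to\mathbb P^n$ be a finite surjective map. A suitable affine transformation moves $\mathcal K_1$ into a small ball outside the branch locus of $\nu$. So the elements $g\in\mathrm{PGL}_{n+1}(\mathbb C)$ such that $g\mathcal K_1$ misses this branch locus form a nonempty open set. For general $g$, the preimage $\nu^{-1}(gX_1)$ is a smooth surface by Kleiman's theorem~\cite{Kle}. Take for $X_2$ one of its components.
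\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be the blow-up of $M$ at the images of the crossing points, and let $\sum D_i$ be the reduced total transform of $\calD$. It has simple normal crossings. The meridians of the $D_i$ have finite order in $G$; let $m$ be a common multiple of these orders.

The image $\mathcal K$ of $\wt\calP$ in $V$ misses $\sum D_i$. Let $C_\infty\subseteq C$ be the image of the vertices. A large multiple of the pull-back of $C_\infty\times C+C\times C_\infty$, minus the exceptional curves, is effective and ample. It misses $\mathcal K$ by (R3). Let $X_2$ be given by Lemma~\ref{cover}.

Let $U\subseteq X_2$ be the preimage of $V\setminus\bigcup D_i=M\setminus\calD$. The homomorphism $\pi_1(U)\to G$ kills the meridians of all components of $X_2\setminus U$, so it factors through $\pi_1(X_2)$. Hence the pull-back $\alpha_2\in H^2(\pi_1(X_2),\Z)$ of $\alpha$ comes from $G$, and it is weakly bounded by Theorem~\ref{wb}. On the other hand, $X_2\to V$ is unramified over $\mathcal K$, so a finite covering of $\calP$ lifts to $X_2$. By Proposition~\ref{pattern}(1), $\alpha_2$ is not bounded.

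Let $\kappa\in H^2(\pi_1(X_2),\Z)$ be the sum of the pull-backs of the fundamental classes of the factors of $C_1^n$. It is bounded, and it is the class of an ample divisor on $X_2$. Since $\alpha$ is the class of a divisor, for large $k$ the class $\alpha_2+k\kappa$ is the first Chern class of an ample line bundle $\mathcal L$. It is weakly bounded and not bounded.

Finally, for large $j$ the line bundle $\mathcal L'=\mathcal L^{j}\otimes K_{X_2}^{-1}$ is very ample. Let $f\colon X\to X_2$ be the double covering defined by a section of $(\mathcal L')^2$ with smooth zero locus. Then
$$
K_X=f^*(K_{X_2}\otimes\mathcal L')=f^*\mathcal L^{j}
$$
is ample. A cyclic covering of a smooth projective surface, totally branched along a smooth ample divisor, induces an isomorphism of fundamental groups~\cite{Cor}. Thus $c_1(K_X)$ is the image of the class $j(\alpha_2+k\kappa)\in H^2(\pi_1(X),\Z)$, which is weakly bounded and not bounded. So $c_1(K_X)$ is $\wt d$-bounded and not bounded.
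\end{proof}

\begin{proof}[Proof of Corollaries~\ref{KE} and~\ref{group}]
The manifold $X\times C_1^{n-2}$ has ample canonical bundle. By the theorem of Aubin and Yau, it has a K\"ahler--Einstein metric whose K\"ahler class is a positive multiple of the canonical class. This class is a sum of $\wt d$-bounded classes, and its restriction to $X$ is not bounded. This proves Corollary~\ref{KE}.

The class $c_1(K_X)$ comes from $j(\alpha_2+k\kappa)\in H^2(\pi_1(X),\Z)$. So the fundamental group of the unit circle bundle of $K_X$ is the central extension of $\pi_1(X)$ with this Euler class, and Corollary~\ref{group} follows.
\end{proof}

\end{document}
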